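# Homomorphisms into arbitrary hook Specht modules for quiver Hecke algebras of affine type C

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $e\ge2$, put $N=2e$, and let $\mathbb F$ be a field of characteristic $p\ge0$. All congruences between integers are modulo $N$. For $c\in\mathbb Z$ define $\bar c\in\{0,\dots,e\}$ by $c\equiv\pm\bar c$. Given a charge $\kappa$, the node $(r,c)$ has content $\kappa+c-r$ and residue $\overline{\kappa+c-r}$.

Let $S^\mu$ be the row Specht module of the level one quiver Hecke algebra of type $C_e^{(1)}$, that is, the cell module of Evseev and Mathas [EM]; see also [APS]. We study the space of homomorphisms of all degrees
$$\operatorname{Hom}(S^\mu,S^\lambda),\qquad \lambda=(a+1,1^b),\qquad |\mu|=|\lambda|=n.$$

**Previous results.** In type A, James [J] treated $b=0$, Loubert [L] treated all hooks in quantum characteristic at least three, and Hudak [H] obtained partial results in quantum characteristic two.

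In type C the best results are those of Forsberg Conde and Hudak [FH]. They classify the homomorphisms when the leg is short ($b<N$). When the arm is short ($a<N$), they classify them for $e\nmid\kappa$ and leave the classification for $e\mid\kappa$ open. Hooks with $a,b\ge N$ are not covered. Their proofs use Garnir relations conjectured in [APS], for which they cite forthcoming work of Mathas.

**New results.** We remove the restrictions on the arm and the leg, and we prove the presentation of $S^\mu$ that we need.

Call a skew shape $\theta=\mu/\nu$ **$x$-linear** if the following hold.

- **(W)** Its residues, read along successive rows, are $\bar x,\overline{x+1},\overline{x+2},\dots$.
- **(J)** If $(r,c),(r+1,c)\in\theta$, with $c-\nu_{r+1}=kN$ and $\mu_r-c+1=k'N$ for integers $k,k'$, then $\binom{k+k'}{k}=0$ in $\mathbb F$.

**Theorem A.** *Suppose $e\nmid\kappa$. For every hook $\lambda$, every $\mu$ and every $p$, the space $\operatorname{Hom}(S^\mu,S^\lambda)$ is one-dimensional if $\mu/(1^{b+1})$ is a $(\kappa+1)$-linear skew shape, and is zero otherwise.*

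If $e\mid\kappa$, the diagram automorphism lets us assume $\kappa=0$. Let $\mu_{>i}$ denote the rows of $\mu$ below row $i$, a partition of charge $-i$. Let $\nu\subseteq\mu$ be a partition with $\ell\ge1$ rows. Its **depth** is the largest $i<\ell$ such that $\nu_r+1=\mu_r\equiv0$ for all $r\le i$. Put $q=\mu_{i+1}$.

Call $\nu$ **admissible** if $\nu$ is $0$-linear, $\mu/\nu$ is $1$-linear, $\mu_2\le N$ in case $i>0$, and at least one of the following holds.

- **(S)** $\mu_{>i}$ is $(-i)$-linear, and $\nu_r=\mu_r$ for $i<r<\ell$.
- **(L)** $\nu_{i+1}\equiv2i+1$, $\nu_{i+2}\le1$, and $\mu/(1^\ell)$ is $1$-linear.
- **(R)** $\ell=i+1$ and $\nu_{i+1}=q\not\equiv0$. Moreover, either $\mu_{>i+1}=(1^j)$ with $0<j<\big((q-2i-1)\bmod N\big)$, or $\mu_{>i+1}=(2)$ and $q=N-2$.

**Theorem B.** *Let $\kappa=0$. If $p>0$, assume that the three conditions*
$$Np\mid\mu_1,\qquad \mu_1\le b+1,\qquad \mu_2\ge N\tag{E}$$
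*do not all hold. Then $\dim\operatorname{Hom}(S^\mu,S^\lambda)$ is the number of admissible partitions $\nu\subseteq\mu$ of size $b+1$.*

The proofs construct bases. **In characteristic zero, Theorems A and B solve the problem for all hooks and all charges.** In positive characteristic the only case we do not settle is $e\mid\kappa$ together with (E). That case never occurs for a short leg.

**Examples**, valid in every characteristic.

1. Let $\mu=(m,2^j,1^k)$ with $m\equiv-2\kappa$, $1\le j\le b$, $j\equiv b+1$ and $k\ge b-j$. Then $\mu/(1^{b+1})$ is $(\kappa+1)$-linear. This family requires a long leg.
2. For $\kappa=0$ and $\lambda=(kN+1,1^{kN})$ we have $\dim\operatorname{End}(S^\lambda)=k+1$. The admissible partitions are $(jN+1,1^{(k-j)N})$ for $0\le j\le k$. So the dimensions are unbounded.
3. For $\kappa=0$, the last alternative in (R) gives a nonzero map from $S^{(N^{e-1},N-2,2)}$ to the hook with short arm $a=e+1$.

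The method is to regard $S^\lambda$ as a coinduced module. Each nonzero homomorphism then has a leading term indexed by a partition $\nu\subseteq\mu$, which extends the "leg nodes" of [L, FH]. We determine which $\nu$ occur.

## 2. Segments and paths

We use left modules over the quiver Hecke algebra $R_n$, with generators $e(\mathbf i),y_k,\psi_k$. Besides the idempotent and commutation relations, the following hold on $e(\mathbf i)$:
$$\psi_ky_{k+1}-y_k\psi_k=y_{k+1}\psi_k-\psi_ky_k=\delta_{i_k,i_{k+1}},\qquad \psi_k^2=Q_{i_k,i_{k+1}}(y_k,y_{k+1}),$$
$$\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k=\delta_{i_k,i_{k+2}}\frac{Q_{i_k,i_{k+1}}(y_k,y_{k+1})-Q_{i_k,i_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}.$$
Here $Q_{ij}(u,v)=Q_{ji}(v,u)$, $Q_{ii}=0$, $Q_{ij}=1$ for $|i-j|>1$, and
$$Q_{01}=u-(v-h)^2,\qquad Q_{j,j+1}=u-v+h\ \ (0<j<e-1),\qquad Q_{e-1,e}=(u+h)^2-v.$$
We take $h=0$ except in Section 4. Changing signs of generators gives the convention of [FH]. We use the basis and Mackey theorems [KL] freely. Induction is written $\circ$, and the standard generator of an induced module is $\mathbf u$.

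The **segment** $[s;l]$ is the word $(\bar s,\dots,\overline{s+l-1})$. It also denotes the one-dimensional module with this word on which all $y_k,\psi_k$ vanish. We constantly use the following facts.

- The letter $\bar c$ has the parity of $c$.
- If $l\ge2$, the word $[s;l]$ determines $s$ modulo $N$. Hence two segments overlapping in two letters form a segment.
- A column with top content $s$ reads $[-s;l]$.

Let $A=[y_0;a']$ and $B=[x_0;b']$. The module $A\circ B$ has a basis $v_P=\psi_P\mathbf u$ indexed by shuffles. We write a shuffle as a **path** $P$, a sequence of symbols $\mathtt A$ (arm letters) and $\mathtt B$ (leg letters). The bottom path is $\mathtt A^{a'}\mathtt B^{b'}$ and the top path is $\mathtt B^{b'}\mathtt A^{a'}$. After $j$ leg letters and $k$ arm letters, the **state** of a path is $(x,y)=(x_0+j,y_0+k)$ modulo $N$.

Take orthonormal vectors $\varepsilon_1,\dots,\varepsilon_e$ and extend by $\varepsilon_{x+N}=\varepsilon_x=-\varepsilon_{1-x}$. The map $\alpha_{\bar x}\mapsto\varepsilon_x-\varepsilon_{x+1}$ preserves the form on the root lattice. It therefore computes degrees, and it gives:

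**(2.1)** The word read so far determines $\varepsilon_x+\varepsilon_y$. Unless $x+y\equiv1$, it therefore determines the unordered pair $\{x,y\}$.

**(2.2)** Suppose two paths with the same word separate, before the last place, at a state with $x\not\equiv y$. Then the next two letters are equal, the paths read $\mathtt{AB}$ and $\mathtt{BA}$ there, and they rejoin.

Indeed, in (2.2) we have $y\equiv-x$. The second letter then lies in $\{\overline{x+1},\bar x\}\cap\{\bar x,\overline{x-1}\}=\{\bar x\}$.

### Leads

The **lead** of $0\ne v=\sum c_Pv_P$ is the lexicographically largest $P$ with $c_P\neq0$, where $\mathtt B>\mathtt A$. The dimension of a subspace equals the number of leads of its nonzero vectors.

By the Mackey theorem, the paths with at most $j$ leg letters in the first $m$ places span an $R_m\otimes R_{n-m}$-submodule. The successive quotients are $(A'\circ B')\boxtimes(A''\circ B'')$, where $A=A'A''$ and $B=B'B''$. If $v$ has lead $P'P''$ with $|P'|=m$, this gives two operations.

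- **Deletion.** The vector $\bar v=\sum_Qc_{P'Q}v_Q\in A''\circ B''$ has lead $P''$. The map $v\mapsto\bar v$ is $R_{n-m}$-linear on the span of the paths whose prefix is lexicographically at most $P'$.
- **Truncation.** Project $v$ to the highest Mackey quotient it meets, and apply a suitable functional to the second factor. This gives a nonzero vector in some $A'\circ B'$, killed by every element of $R_m$ that kills $v$. If $P''$ contains no $\mathtt B$, its lead is $P'$.

Let $\operatorname{top}(v)$ be the coefficient of the top path. Let $\psi^P$ move the $j$th leg place of $P$ to place $j$, successively for $j=1,2,\dots$. Induction on the number of leg letters gives
$$\operatorname{top}(\psi^Pv_P)=1,\qquad \operatorname{top}(\psi^Pv_Q)=0\quad(Q<_{\rm lex}P).\tag{2.3}$$
Hence $A\circ B$ is coinduced from $B\boxtimes A$, as in [LV]. That is, composition with $\operatorname{top}$ gives
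$$\operatorname{Hom}(Z,A\circ B)\cong\operatorname{Hom}(\operatorname{Res}Z,B\boxtimes A).\tag{2.4}$$
This also holds over the deformation rings used below.

### Three maps

- If $XY$ is a segment, the **merge** $X\circ Y\to XY$ sends $\mathbf u\mapsto\mathbf u$.
- If $YX$ is a segment, (2.4) gives a unique **split** $YX\to X\circ Y$ with top coefficient $1$. Write it as $\mathbf u\mapsto g_{X,Y}\mathbf u$, where $g_{X,Y}$ is a combination of the $\psi_P$. By uniqueness, splits are coassociative.
- Suppose $B=[x-b';b']$ and $C=[y;j]$, with $x+y\not\equiv1$ and $j<\big((x-y)\bmod N\big)$. By (2.1), the top vector spans a summand $B\boxtimes C$ of $\operatorname{Res}(C\circ B)$. This gives a **crossing** $B\circ C\to C\circ B$.

Each map sends $\mathbf u$ to a permutation term plus Bruhat-lower terms. If no two strands cross twice in a composite, the lengths add. The composite then sends $\mathbf u$ to the corresponding $v_P$ plus Bruhat-lower terms.

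**Lemma 2.1.** *If $\psi_kv=0$, the lead of $v$ does not have $\mathtt{AB}$ in places $k,k+1$. If $g_{X,Y}$, acting in places where the word of $v$ is $XY$, kills $v$, then the lead is not $\mathtt A^{|X|}\mathtt B^{|Y|}$ in those places.*

*Proof.* Suppose the second assertion fails, and delete the preceding places. Every path of $v$ now starts with $\mathtt A^{|X|}$. Its image in the Mackey quotient with $|Y|$ leg letters among the first $|XY|$ places is therefore $\mathbf u\otimes v''\neq0$. This is not killed by $g_{X,Y}$. The same argument applies to $\psi_k$. ∎

## 3. Specht modules

For a skew shape $\theta$, let $M^\theta$ be the induction product of its rows, from top to bottom. Suppose $(r,c),(r+1,c)\in\theta$. Let $X$ be the part of row $r$ from column $c$ onwards, and $Y$ the part of row $r+1$ up to column $c$. Then $YX$ is a segment. Let $g_{r,c}$ be $g_{X,Y}$ acting in these places. Define $S^\theta$ as the quotient of $M^\theta$ by the **Garnir relations** $g_{r,c}\mathbf u=0$. This follows the pattern of [KMR, APS].

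We use the following results of [EM, §§3–4]. The algebra has a deformation over $\mathbb Z[\hbar]$ given by a content system. In particular, every run of consecutive contents defines a rank one module deforming a segment. For each $\mu$ there is a module over $\mathbb Q(\hbar)$ with a basis $f_T$, indexed by standard tableaux, with these properties.

- Each $f_T$ is a joint eigenvector. The pair consisting of its $k$th residue and its $y_k$-eigenvalue is an injective function of the content of $T^{-1}(k)$.
- We have $\psi_kf_T\in\langle f_T,f_{s_kT}\rangle$, where nonstandard terms are zero.
- Let $T^\mu$ be the row-initial tableau. Then $\psi_Tf_{T^\mu}$ is a nonzero multiple of $f_T$ plus more dominant terms. These vectors are a basis of a submodule over $\mathbb Z[\hbar]$ that specializes to the cell module.

**Proposition 3.1.** *For a partition $\mu$, the module $S^\mu$ just defined is the cell module. Its restriction to $R_m\otimes R_{n-m}$ has a filtration with quotients $S^\nu\boxtimes S^{\mu/\nu}$, one for each partition $\nu\subseteq\mu$ of $m$. Lexicographically larger $\nu$ lie lower in the filtration. The quotient for $\nu$ is generated by $\psi^{P(\nu)}\mathbf u$, where $P(\nu)$ marks the nodes of $\nu$ by $\mathtt B$ in the row reading of $\mu$.*

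For the type A analogue, see [M].

*Proof.* First, $S^\theta$ is spanned by the $\psi_T\mathbf u$ with $T$ standard. Indeed, suppose $T$ is row-standard and $T(r,c)>T(r+1,c)$. Then all entries in $X$ exceed all entries in $Y$. So the permutation of $T$ has a reduced expression ending with the interchange of $X$ and $Y$. The Garnir relation rewrites $\psi_T\mathbf u$ using shorter permutations.

Filter the deformed cell module by the shape $\nu$ occupied by $1,\dots,m$. By the listed properties, this is a filtration by $R_m\otimes R_{n-m}$-submodules. The quotient for $\nu$ is generated by $\psi^{P(\nu)}f_{T^\mu}$, which is a joint eigenvector in the quotient.

This vector satisfies the deformed row relations for $\nu$ and $\mu/\nu$. A deformed Garnir element sends it to zero or to an eigenvector with the content sequence of the tableau obtained by interchanging $X$ and $Y$. That tableau is nonstandard but increases along each diagonal, so no standard tableau has its content sequence. Hence the Garnir relations hold.

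After specialization, $S^\nu\boxtimes S^{\mu/\nu}$ surjects onto the quotient. The spanning statement shows that this is an isomorphism. The case $m=n$ gives the first assertion. ∎

## 4. A deformation and a functional

A **deformed letter** is a pair $\alpha=(c,\tau)$, with colour $c\in\mathbb Z/N$ and value $\tau$. Its residue is $\bar c$. Its eigenvalue $y_\alpha$ is $\tau$ if $0<c<e$, is $-\tau$ if $-e<c<0$, and is $\tau^2$ if $c\in\{0,e\}$. Put $\mathbf 1=(1,h)$. Substitution in the relations shows that $\alpha,\alpha+\mathbf1,\alpha+2\cdot\mathbf1,\dots$ defines a rank one module with all $\psi_k=0$.

We consider products $X\circ Y$ of two such modules in two settings.

1. The ring is $\mathcal O=\mathbb Z[t,h]$, the values are distinct elements of $t+\mathbb Zh$, and $\mathfrak p=(h)$.
2. The ring is $\mathcal O=\mathbb Z[z,w]$ and $h=0$. The values are $z$ on $X$ and $w$ on $Y$, and $\mathfrak p=(z-w)$. Modulo $\mathfrak p$ we write $z=w=t$.

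All variables have degree $2$.

Put $d(\alpha,\beta)=(y_\beta-y_\alpha)^{-1}$ for equal residues, and $d=0$ otherwise. On an eigenvector with letters $\alpha,\beta$ in places $k,k+1$, the intertwiner $\psi_k-d(\alpha,\beta)$ interchanges these letters; compare [KKK]. Interchanging twice multiplies by $\rho(\alpha,\beta)$, which is $-d(\alpha,\beta)^2$ for equal residues and $Q(y_\alpha,y_\beta)$ otherwise. Applying intertwiners to $\mathbf u$ gives an eigenbasis $f_P=v_P+(\text{lower terms})$ over the fraction field. Distinct paths have distinct sequences of residues and eigenvalues.

For letters $\alpha,\beta$ of colours $c,c'$, define
$$\zeta(\alpha,\beta)=\begin{cases}-d(\alpha,\beta)&\text{if }\bar c=\bar{c'},\\ Q(y_\alpha,y_\beta)&\text{if }c'=c+1,\text{ or if }c'\ne c\pm1\text{ and }\bar c<\bar{c'},\\ 1&\text{otherwise.}\end{cases}$$
Then $\zeta(\alpha,\beta)\zeta(\beta,\alpha)=\rho(\alpha,\beta)$. Put $\langle(c,\tau)\rangle=\tau$ if $c=0$, and $\langle(c,\tau)\rangle=1$ otherwise. Factoring differences of squares gives, for $\alpha\in X$ and $\beta\in Y$,
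$$\zeta(\alpha,\beta)=\omega\,\frac{\langle\alpha-\beta+\mathbf1\rangle}{\langle\alpha-\beta\rangle},\tag{4.1}$$
where $\omega\in\mathcal O_{\mathfrak p}$ reduces modulo $\mathfrak p$ to $\pm(2t)^j$ for some $j\in\mathbb Z$.

Define a functional, modelled on the spherical functional of affine Hecke algebras, by
$$\epsilon(f_P)=\prod\zeta(\alpha,\beta).$$
The product is over the pairs $\alpha\in X$, $\beta\in Y$ with $\beta$ before $\alpha$ in $P$.

**Lemma 4.1.** *Every $\epsilon(v_P)$ lies in $\mathcal O_{\mathfrak p}$. If the colours of $XY$ are consecutive, then $\epsilon$ reduces to the merge modulo $\mathfrak p$.*

*Proof.* Let $\xi_k$ multiply $f_P$ by $(\zeta+d)(\alpha,\beta)$, where $\alpha,\beta$ occupy places $k,k+1$. We claim $\epsilon\psi_k=\epsilon\xi_k$. If the two letters come from different segments, this follows from $\zeta(\alpha,\beta)\zeta(\beta,\alpha)=\rho(\alpha,\beta)$. If they come from the same segment, both sides vanish on $f_P$.

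For fixed colours, $\xi_k$ is a polynomial in $y_k,y_{k+1}$. Distinct colours of the same residue have eigenvalues $t$ and $-t$ modulo $\mathfrak p$. So the projections onto colours are polynomials in the $y$'s and idempotents over $\mathcal O_{\mathfrak p}$. Thus $\xi_k$ preserves the $\mathcal O_{\mathfrak p}$-span of the $v_P$ of any bounded length.

By induction on length, $\epsilon$ is integral, and its reduction is determined by $\epsilon(\mathbf u)=1$ and $\epsilon\psi_k=\epsilon\xi_k$. The merge satisfies these equations, since $\psi_k$ and $\xi_k$ both vanish on a segment of consecutive colours. ∎

**Lemma 4.2.** *The split followed by the merge,*
$$[s;(k+k')N]\to[s;k'N]\circ[s;kN]\to[s;(k+k')N],$$
*is multiplication by $\pm\binom{k+k'}k$.*

*Proof.* Deform the source in setting 1. The split sends $\mathbf u$ to the top eigenvector. For this vector the product of the fractions in (4.1) telescopes to
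$$\prod_{j=1}^{kN}\frac{\langle(k'N+j)\mathbf1\rangle}{\langle j\mathbf1\rangle}=\binom{k+k'}k.$$
By Lemma 4.1, the composite at $h=0$ is $\pm(2t)^m\binom{k+k'}k$ for some $m$. It has degree zero, since $[s;N]$ has null weight. So $m=0$. This identity over $\mathbb Z[t]$ specializes to $\mathbb F$. ∎

**Corollary 4.3.** *$\operatorname{Hom}(S^\theta,[x;|\theta|])\neq0$ if and only if $\theta$ is $x$-linear.*

*Proof.* A nonzero map from $M^\theta$ exists exactly when (W) holds. The element $g_{X,Y}$ kills its target unless $XY=YX$ as words. In that case, comparing first letters and last letters shows that $|X|$ and $|Y|$ are even. Comparing the first two and the last two letters then shows that both are divisible by $N$. Lemma 4.2 now gives (J). ∎

## 5. Proof of Theorem A

Put $A=[\kappa+1;a]$ and $B=[-\kappa;b+1]$.

**Lemma 5.1.** *Deleting the first letter gives $\operatorname{Hom}(S^\mu,A\circ B)\cong\operatorname{Hom}(S^\mu,S^\lambda)$.*

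*Proof.* Every word of a Specht module begins with $\bar\kappa$ and has a different second letter. So $\psi_1$, like $y_1$, acts as zero. Homomorphisms between Specht modules are therefore the same as homomorphisms of their restrictions to places $2,\dots,n$.

By its relations and its standard basis, $S^\lambda$ restricts to $A\circ[1-\kappa;b]$. Now apply (2.4). Both spaces consist of the functionals on $S^\mu$ that are supported on the word $BA$ and kill the images of all $y_k$ and of all $\psi_k$ with $k\neq b+1$. ∎

Let $\Phi:S^\mu\to A\circ B$ be nonzero. By Lemma 2.1, in the lead of $\Phi(\mathbf u)$ each row $r$ consists of $\nu_r$ leg letters followed by arm letters, for some $\nu_r\ge0$. If $\nu_{r+1}>\nu_r$, the relation $g_{r,\nu_r+1}$ contradicts the same lemma. So the lead is $P(\nu)$ for a partition $\nu$, which we call the **leg shape** of $\Phi$. The dimension of the Hom space is the number of leg shapes that occur.

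**Proposition 5.2.** *Let $\kappa$ be arbitrary.*

1. *If $\nu$ is a leg shape, then $\nu$ is $(-\kappa)$-linear and $\mu/\nu$ is $(\kappa+1)$-linear.*
2. *The column $(1^{b+1})$ is a leg shape if and only if $\mu/(1^{b+1})$ is a $(\kappa+1)$-linear skew shape.*

*Proof.* By (2.3), $\operatorname{top}\circ\Phi$ is nonzero on $\psi^{P(\nu)}\mathbf u$ and vanishes on $\psi^{P(\nu')}\mathbf u$ for $\nu'>_{\rm lex}\nu$. By Proposition 3.1 it induces a nonzero map $S^\nu\boxtimes S^{\mu/\nu}\to B\boxtimes A$. Corollary 4.3 gives part 1.

The column is the lexicographically smallest partition of its size. Hence $S^{(1^{b+1})}\boxtimes S^{\mu/(1^{b+1})}$ is a quotient of $\operatorname{Res}S^\mu$. If the skew shape is linear, this quotient maps onto $B\boxtimes A$. By (2.4) we obtain a homomorphism, and by (2.3) its leg shape is the column. ∎

If a leg shape has $\nu_1\ge2$, then $\overline{\kappa+1}=\overline{1-\kappa}$, so $e\mid\kappa$. Thus for $e\nmid\kappa$ only the column can occur. This proves Theorem A. ∎

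## 6. Four obstructions

**Lemma 6.1.** *Let $W=[s;l]$, and let $P$ be one of the following paths in $W\circ W$:*

*(a) $\mathtt B^l\mathtt A^l$, where $2\le l<N$ and $2s+l\not\equiv1$;*

*(b) $\mathtt B^{m+1}\mathtt A\mathtt B^q\mathtt A^{m+q}$, where $m,q\ge1$, $l=m+q+1\le N$ and $2s+m+1\equiv0$.*

*In setting 2, the vector $F=(z-w)f_P$ is integral, and its specialization at $z=w=0$ is nonzero over every field. No weight vector with lead $P$ is killed by both $y_1$ and $y_2$.*

*Proof.* Let $\bar P$ be $P$ with $\mathtt A$ and $\mathtt B$ interchanged. Along $P$ we have $x\equiv y$ only at the two ends. Its word has no equal consecutive letters, except in places $m+2,m+3$ in case (b). By (2.2) and symmetry, the only lexicographically smaller paths with this word are $\bar P$ and, in case (b), $P'=\mathtt A^{m+2}\mathtt B\mathtt A^{q-1}\mathtt B^{m+q}$. We have
$$f_{\bar P}=v_{\bar P}\ \text{ in (a)},\qquad f_{\bar P}=v_{\bar P}\pm(z+w)^{-1}v_{P'}\ \text{ in (b)}.$$

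Choose $k\in\{1,2\}$ so that the $k$th letter is not $0$ or $e$. Both smaller paths start with $\mathtt{AA}$, so $(y_k\mp z)v_P=\pm F$. Thus $F$ is integral. After specialization $y_k$ kills the smaller basis vectors, so the last assertion follows from the first.

At $z=w=t$, the vector $F$ lies in the span of the smaller paths and has the eigenvalues of $\bar P$. So it equals $\gamma f_{\bar P}$ for some $\gamma\in\mathbb Q(t)$.

We compute $\gamma$ using $\epsilon$. In $P$, the $j$th and $(j+1)$st leg letters precede the $j$th arm letter. By (4.1), these pairs contribute $l$ poles and $l-1$ zeros at $z=w$. None of these pairs contributes for $\bar P$. If $l=N$, both paths have one further zero, from the first leg letter and the last arm letter. In that case $\epsilon/(z-w)$ is regular on this weight space by Lemma 4.1. Applying $\epsilon$, or $\epsilon/(z-w)$ when $l=N$, gives $\gamma=\pm(2t)^j$ for some $j$.

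Degrees determine $j$. In (a), $\deg v_P=-2$ and $\deg v_{\bar P}=0$, so $F=\pm v_{\bar P}$. In (b), put $\eta=(\varepsilon_s,\varepsilon_{s+l})$. Then
$$\deg v_{\bar P}=-(\varepsilon_s-\varepsilon_{s+1},\varepsilon_{-s}-\varepsilon_{s+l})=\eta-1,\qquad \deg v_P+\deg v_{\bar P}=2\eta-2.$$
So $j=1$ and $F=\pm2t\,v_{\bar P}\pm v_{P'}$. In both cases $F$ is nonzero at $t=0$. ∎

**Lemma 6.2.** *Let $2s+2\equiv0$ and $2\le c\le q\le N-2$. Let $v\in[s;c+1]\circ[s;q+2]$ be a weight vector with lead $P=\mathtt B^2\mathtt A\mathtt B^q\mathtt A^c$. Let $X$ be the last $q-c+1$ leg letters and $Y$ the last $c$ arm letters. Then $g_{X,Y}v=0$ if and only if $q+c=N$.*

*Proof.* By (2.2), the only other path with this word that starts with $\mathtt B$ is larger than $P$. By symmetry, one that starts with $\mathtt A$ would need at least $q+2$ arm letters. So we may take $v=v_P$, and $v_P=f_P$ in setting 2.

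Again by (2.2), the top path of $X\circ Y$ is the only path with its word. So $g_{X,Y}$ is a single monomial, and it acts on $f_P$ as a product of intertwiners:
$$g_{X,Y}f_P=\Big(\prod_{\alpha\in X,\,\beta\in Y}\rho(\alpha,\beta)\Big)f_{P^\circ},\qquad P^\circ=\mathtt B^2\mathtt A\mathtt B^{c-1}\mathtt A^c\,\mathtt B^{q-c+1}.$$
Up to sign, the scalar is a product of powers of $z-w$ and $z+w$. The colour differences lie between $1$ and $q$, and equal $1$ exactly once. So $z-w$ has exponent $1$.

The degree of $g_{X,Y}$ is $-(\varepsilon_c-\varepsilon_{q+1},\varepsilon_0-\varepsilon_c)=1+\delta_{q+c,N}$, and the scalar has twice this degree. Hence the scalar is $\pm(z-w)(z+w)^{\delta_{q+c,N}}$. Now apply Lemma 6.1(b) to the first $2c+2$ places of $P^\circ$. ∎

**Lemma 6.3.** *Suppose $y_1$ and $y_2$ kill a nonzero $R_n$-module $Z$, and all its words begin with the same two distinct letters. Then all $y_k,\psi_k$ kill $Z$, and its only word is a segment.*

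*Proof.* The condition on words gives $\psi_1=0$, so the first two letters $j',j$ are adjacent. Consider a word beginning $(j',j,j'')$. If $j''=j$, then $\psi_2y_3=1$ and $\psi_2^2=0$ on its weight space, which is impossible. So $\psi_2=0$ by the condition on words. Hence $Q_{j,j''}(0,y_3)=0$, and $j''$ is adjacent to $j$.

If $j\notin\{0,e\}$, this gives $y_3=0$, and the braid relation excludes $j''=j'$. If $j\in\{0,e\}$, then $j''=j'$, and the braid relation gives $y_1+y_3=0$. Now apply induction to places $2,\dots,n$. ∎

**Lemma 6.4.**

*(a) Let $\mu$ have charge $\sigma$, with $\mu_1=dN-1$. If $S^\mu$ has a nonzero map to some $[y;a']\circ[\sigma;b']$ with $y\not\equiv\sigma-1$, then $\binom dk=0$ in $\mathbb F$ for $0<kN\le\mu_2$.*

*(b) Let $\mu$ have charge $0$, with $\mu_1=dN$. If $S^\mu$ has a nonzero map to some $[1;a']\circ[0;b']$, then $\binom dk=0$ in $\mathbb F$ for $0<kN<\mu_2$.*

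*Proof.* (a) We may assume $\mu_2\ge N$. Truncate to the first two rows, and consider the lead of any nonzero map from $M^\mu$ to the new target.

Suppose row 1 contains an arm letter and row 2 starts with a leg letter. By parity, row 1 has an even number of arm letters, hence at least two. The state after it is therefore $(y,\sigma-1)$. The second letter of row 2 must then be a leg letter, which forces $y\equiv\sigma-1$, a contradiction.

So the lead is the top path. The space of maps from $M^\mu$ is thus spanned by the merge of the two rows followed by a split. The split is injective, so the merge factors through $S^\mu$. Apply Corollary 4.3.

(b) Truncate so that $\mu=(dN,kN+1)$, and put $n=|\mu|$. In the lead of a map from $M^\mu$, the first row has $\nu_1\equiv1$, $\nu_1=dN-1$ or $\nu_1=dN$ leg letters. The resulting states are $(1,0)$, $(-1,2)$ and $(0,1)$. Reading the second row leaves only
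$$(\nu_1,1)\text{ with }\nu_1\equiv1,\qquad(dN-1,\nu_2)\text{ with }\nu_2\equiv3,\qquad(dN-1,kN+1).$$
These all have different sizes, so the space of maps from $M^\mu$ to the target is one-dimensional. In the last case, Proposition 5.2(1) gives the result. So assume $b'\equiv2$.

We claim that $D=S^{(n-1,1)}$ is simple. It restricts to $[1;n-2]\circ[1;1]$. By (2.4), a nonzero submodule meets the weight space of the word $(0,1,1,2,\dots)$. This space is two-dimensional and irreducible under $\psi_2,y_2,y_3$, so the submodule contains it. The element $y_2$ kills all other weight spaces. By Lemma 6.3, a nonzero quotient by this submodule would have the word $[0;n]$, which is not a word of $D$. This proves the claim.

A split and a merge give a nonzero map
$$[1;n-2]\circ[1;1]\to[1;a']\circ[1;b'-2]\circ[1;1]\to[1;a']\circ[1;b'-1].$$
By Lemma 5.1 and its proof, $D$ therefore embeds in our target. By uniqueness, the nonzero map
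$$M^\mu\to[0;dN]\circ[0;kN]\circ[1;1]\to[0;n-1]\circ[1;1]\to D$$
must kill $g_{1,kN+1}\mathbf u$. By coassociativity and Lemma 4.2, it sends this vector to $\pm\binom dk$ times the image of $\mathbf u$ under
$$[0;kN]\circ[-1;dN+1]\to[0;kN]\circ[0;dN]\circ[1;1]\to D.$$
That image is nonzero, because its leading term is the standard tableau with $kN+1$ in the second row. Hence $\binom dk=0$. ∎

## 7. Theorem B: every leg shape is admissible

From now on $\kappa=0$, and the hypothesis of Theorem B holds.

Let $\nu\subseteq\mu$ be $0$-linear, of size $b+1$ and depth $i>0$. Then $\mu_1=dN\le b+1$. So either $\mu_2<N$ or $d\ne0$ in $\mathbb F$. Condition (J) for $\nu$ therefore gives
$$\nu_2<N.\tag{7.1}$$
If $\nu$ is a leg shape, Lemma 6.4(b) also gives $\mu_2\le N$. When $\mu_1\equiv0$ and $\mu_2\le N$, condition (J) is vacuous for every skew shape with outer shape $\mu$.

Now let $v=\Phi(\mathbf u)$ have leg shape $\nu$, with $\ell$ rows and depth $i\ge0$. By Proposition 5.2 and the preceding paragraph, it remains to prove (S), (L) or (R). The state before row $i+1$ is $(-i,i+1)$. Put $q=\mu_{i+1}$.

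**Case 1: $\nu_{i+1}\equiv2i+1$ and $\nu_{i+2}\le1$.** Reading the first $i+1$ rows of $\mu/(1^\ell)$ gives a segment that starts at $1$ and ends in state $q-i$. This is also the arm state for $\mu/\nu$ at that point, and the later rows of the two shapes agree. So $\mu/(1^\ell)$ satisfies (W).

Condition (J) needs checking only when $i=0$, and only for rows 1 and 2. It follows from Lemma 6.4(a) if $\ell=1$, and from Lemma 6.4(b) if $\ell>1$. Thus (L) holds.

In the remaining cases we assume that Case 1 does not apply.

**Case 2: $\nu_{i+1}<q$.** The first arm letter in this row has content $\nu_{i+1}-i\equiv\pm(i+1)$.

Suppose the plus sign holds. Then $\nu_{i+2}\ge2$, so $\nu_{i+1}\equiv-1$ and $2i+2\equiv0$. Hence $i>0$ and $\nu_{i+1}+1=q=N$. This contradicts the definition of depth.

So the row has exactly one arm letter, and $q\equiv0$. By the definition of depth, $\ell=i+1$. The next arm letter would be $\overline{i+2}$, whereas row $i+2$ would start with $\overline{i+1}$. Thus there are no more rows, and (S) holds.

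**Case 3: $\nu_{i+1}=q$ and $\ell=i+1$.** Let $j=|\mu_{>i+1}|$. If $j=0$, then (S) holds. Otherwise put $j_0=(q-2i-1)\bmod N$, which is nonzero.

If $q\equiv0$ or $j_0=1$, the last leg letter equals the following arm letter. Deleting and truncating to these two letters contradicts $y_2v_{\mathtt{BA}}=v_{\mathtt{AB}}$. So $q\not\equiv0$ and $j_0\ge2$.

Suppose $j\ge j_0$. If $q\ge j_0$, deletion and truncation give the path in Lemma 6.1(a), with $s=i+1$ and $l=j_0$. If $q<j_0$, then $i>0$. Put $m=j_0-q$ and start with the last $m+1$ leg letters of row $i$. We obtain the path in Lemma 6.1(b), with $s=i$. Both are impossible, so $j<j_0$.

The shape $\mu_{>i+1}$ reads $[i+1;j]$. If it is a column, (R) holds. Otherwise its first two letters give $2i+2\equiv0$. Then $i>0$, $j_0=q+1$ and $2\le j\le q\le N-2$. A further row would require $\mu_{i+2}\equiv\pm1$, so $\mu_{>i+1}=(j)$.

For each $2\le c\le j$, delete everything before the last three letters of row $i$, and truncate after the node $(i+2,c)$. Lemma 6.2 and the relation $g_{i+1,c}$ give $q+c=N$. Hence $j=2$ and $q=N-2$, and (R) holds.

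**Case 4: $\nu_{i+1}=q$ and $\ell\ge i+2$.** We prove (S).

First suppose row $i+2$ consists of leg letters. If it is the last row, we are done by Proposition 5.2. Otherwise row $i+3$ starts with $\overline{i+2}$. This is a leg letter, since the next arm letter is $\overline{i+1}$.

Delete everything before the last letter of row $i+2$. Neither remaining segment starts with $\overline{i+2}$. Let $Z$ be the space generated from $\bar v$ by the algebra on places $2,3,\dots$. It is a quotient of $S^{\mu_{>i+2}}$, so all its words have second letter $\overline{i+2}$. It is killed by $y_1$ and $y_2$, and by $\psi_1$ because of its words. Thus $Z$ is a submodule for the whole algebra, and Lemma 6.3 applies.

It follows that $\mu_{>i+2}$ is linear, and by Lemma 2.1 that the lead has no $\mathtt{AB}$ after row $i$. Also $\mu_{>i}$ reads as a segment, since it is covered by two segments overlapping in two letters.

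Next suppose row $i+2$ contains an arm letter. The first one has residue $\overline{i+1}$, so by parity $\nu_{i+2}\ge2$. Thus $q\equiv-1$, and rows $i+1,i+2$ form a segment. The next leg letter would also have residue $\overline{i+1}$, so it cannot start row $i+3$. Hence $\ell=i+2$.

The word of $\mu_{>i}$ can now fail to be a segment only in one way: row $i+2$ has a single arm letter, and the word around it is $(\overline{i+2},\overline{i+1},\overline{i+2})$ with $\overline{i+1}\notin\{0,e\}$. Delete everything before these three letters. Then $\psi_1\bar v=0$ by a row relation. Also $\psi_2\bar v=0$, since no word of the remaining module starts with $(\overline{i+2},\overline{i+2})$. The braid relation gives $\bar v=0$, a contradiction.

In both situations it remains to check (J) for the row pairs $(i+1,i+2)$ and $(i+2,i+3)$. It is vacuous if $i>0$. If $i=0$, apply Lemma 6.4(a) with $y=1$: to $v$ with $\sigma=0$, and, when $\mu_2\ge2$, to $v$ with its first row deleted and $\sigma=-1$. So (S) holds. ∎

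## 8. Theorem B: every admissible partition is a leg shape

Let $\nu$ be admissible, with $\ell$ rows and depth $i$. Put $q=\mu_{i+1}$.

### The maps

If $\mu_1,\dots,\mu_r$ are positive multiples of $N$, define
$$\Psi_r:M^{(\mu_1,\dots,\mu_r)}\to[1;r]\circ[0;\mu_1+\dots+\mu_r-r]$$
one row at a time. Merge the next row into the leg, split off its last letter, and merge that letter into the arm. This is possible because the last letter of row $r$ is $\overline{-r}=\bar r$.

**Type (S).** Apply $\Psi_i$ and merge all remaining rows into the leg. Split off the last $a-i$ letters and merge them into the arm.

**Type (R).** Apply $\Psi_i$ and merge row $i+1$ into the leg. Merge the later rows into $C=[i+1;j]$, where $j=|\mu_{>i+1}|$. Apply the crossing $B\circ C\to C\circ B$, and merge $C$ into the arm.

**Type (L).** If $i>0$ and $2i\equiv0$, then $\nu_{i+1}=1$, and (L) also holds with $i-1$ in place of $i$. Make this replacement. So we may assume $i=0$ or $2i\not\equiv0$.

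Put $j=\ell-i-1$ and $q^*=|\mu_{>i}|-j$. Proposition 5.2(2), at charge $-i$, gives a map $S^{\mu_{>i}}\to S^{(q^*,1^j)}$ whose leg shape is a column. It sends $\mathbf u$ to $\chi\mathbf u$, where $\chi$ involves only places after the first $q$.

On $M^{(\mu_1,\dots,\mu_i)}\circ[-i;q^*]\circ[i+1;j]$, apply $\Psi_i$ and merge $[-i;q^*]$ into the leg. Split off the last $q^*-\nu_{i+1}$ letters and merge them into the arm. Finally merge $[i+1;j]$ into the leg. Let $v^*$ be the image of $\mathbf u$, and put $v=\chi v^*$.

In types (S) and (R), let $v$ be the image of $\mathbf u$. If $\nu$ has several types, use (L) whenever possible.

No two strands cross twice in these composites, so $v$ has lead $P(\nu)$. In type (L), this uses the fact that deleting the first $i+1$ rows of $\mu$ from $v^*$ leaves the generator. For $r\le i+1$, every path of $v$ has at least as many arm letters in the first $r$ rows as $P(\nu)$ does.

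It remains to check the following Garnir relations:

- $g_{r,c}$ for $r\le i$;
- in type (R), $g_{i+1,c}$;
- in type (L) with $j>0$, the relation $g_{i+1,1}v^*=0$ of the hook $(q^*,1^j)$.

The other relations follow from Corollary 4.3 or, in type (L), by factoring through the hook. All the listed nodes have $c\le N$. For $r\le i$, the element $g_{r,c}$ commutes with $\chi$.

### Consequences of a failed relation

We check the nodes in order of increasing $r$. In the following, $v$ may also stand for $v^*$ or for the image of $\mathbf u$ at an initial stage of a construction.

Suppose $v'=g_{r,c}v\ne0$. Its word begins with the first $r-1$ rows, followed by
$$U=[1-r;c-1],\qquad V=[-r;m+1],$$
where $m$ is the length of row $r$. The $\psi_k$ internal to these blocks kill $v'$. So do the Garnir elements of $\mu^\circ=(\mu_1,\dots,\mu_{r-1},c-1)$, which have already been checked and commute with $g_{r,c}$.

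By Lemma 2.1, in the lead of $v'$ each block consists of leg letters followed by arm letters, and the leg letters in $\mu^\circ$ form a partition. This lead has three further properties.

**(F1)** *If a row of $\mu^\circ$ has at least two leg letters, every row above it has exactly one arm letter.*

Indeed, all these rows start with two leg letters, so each upper row has $\equiv-1$ leg letters. The upper rows other than the first have length $N$. In the first row the arm starts at a content $\equiv-1$, and a second arm letter would be $0$ instead of $2$.

**(F2)** *The first $r-1$ rows contain at least $r-1$ arm letters. The state after them is $(x,1-x)$ with $x\equiv\pm(r-1)$.*

The first assertion follows from the Mackey filtration. We have $x+y\equiv1$ because the row lengths are multiples of $N$. If $r>1$, the first assertion and (F1) show that row $r-1$ ends with an arm letter. So $\overline{y-1}=\overline{r-1}$.

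**(F3)** *If $c=1$, then $V$ consists of arm letters. If $2\le c\le N$, the unordered state before $V$ is $\{c-r,r\}$.*

The first assertion follows from (F2) by parity, and the second from (2.1).

### The checks

**1. $r\le i$ and $c<N$.** Work at the stage where $\Psi_r$ has been applied and the next row has been merged into the leg. There are $r$ arm letters in all. By (F2), $V$ begins with two leg letters, so $c\ge2$ by (F3). The state before $V$ has $x\equiv-r$ and $y\in\{r,r+1\}$. But (F3) then gives $r\equiv-r$ and $y\equiv r+c$, a contradiction.

**2. $c=N$, when the construction begins with $\Psi_{r+1}$.** Work at that stage. The word ends with the last letter $\bar r$ of $V$, while the arm ends with $\overline{r+1}$. So $V$ consists of leg letters, and the state before it is $(-r,r+2)$. This contradicts (F3).

This covers $r<i$. If $r=i$ and $c=N$, then $q=N$, so the type is not (R). In type (S), condition (W) forces $\mu_{>i}=(N)$, and (7.1) gives $\nu_{i+1}<N$. So either the map is $\Psi_{i+1}$, or $\nu_{i+1}\equiv2i+1$ and the type is (L).

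**3. $r=i$ and $c=N$, in type (L).** Here $2i\not\equiv0$. After $V$ we have $x+y\equiv1$. Also $\overline{i+1}\in\{\bar x,\bar y\}$: either another row follows and starts with this letter, or the word ends with $x\equiv|\nu|\equiv i+1$.

If the last two letters of $V$ were both arm letters or both leg letters, this state would be $\{i,1-i\}$, which is excluded. So $V$ has exactly one arm letter, and the state before $V$ is $(-i,i)$.

The last letter of $U$ is $\overline{i+1}\ne\overline{i-1}$, so $U$ consists of leg letters. By (F1), there are only $i$ arm letters up to the end of $V$. But every path of $v$, and hence of $v'$, has at least $i+1$ arm letters in these places. This is a contradiction.

**4. $r=i+1$ and $c=1$.** By (F3), $V$ consists of arm letters. In type (L) it has $q^*+1$ letters, while at most $q^*-\nu_{i+1}$ arm letters remain, a contradiction.

In type (R) we get $y\equiv-i-1$, so (F2) gives $2i+2\equiv0$. Then (R) gives $j<q+1=|V|$, and again too few arm letters remain.

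**5. $r=i+1$ and $c=2$, in type (R).** Here $2r\equiv0$, $q=N-2$, and there are $i+2$ arm letters in all. The block $V$ has $N-1\ge3$ letters, so it starts with a leg letter. By (F3), the state before it is $(r,r+2)$. Thus all arm letters precede $V$.

By (F2) and parity, the single letter of $U$ is a leg letter. So every row of $\mu^\circ$ starts with a leg letter, and by parity each of the first $i$ rows has an odd number of arm letters. If row $i$ had only one, (F1) would give only $i$ arm letters in all. Hence row $i$ has three, and every earlier row has one.

The leads of $v$ and $v'$ therefore agree before the last three letters of row $i$. Deleting this common prefix gives $g_{r,2}\bar v\ne0$. Since $q+2=N$, this contradicts Lemma 6.2.

All the relations hold, so $v$ defines a homomorphism with leg shape $\nu$. Together with Section 7, this shows that the leg shapes are exactly the admissible partitions. Theorem B follows. ∎
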